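\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}

\title[The icosahedral orbifold]{A Short Proof of $C_2$-Cofiniteness
for the Icosahedral Orbifold $V_{L_2}^{A_5}$, with Explicit Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the fixed-point algebra of the $A_1$ lattice vertex operator
algebra under an icosahedral group. Xu proved, with computer assistance,
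that $[\omega]^{38}=0$ in $U/C_2(U)$ and that this quotient has dimension
at most $58$. We give a short proof by hand, based on a congruence modulo
$17$ for two-point functions. It also lowers the bound to $57$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a vertex operator algebra $V$ and a finite group
$G\le\Aut(V)$ is whether $V^G$ inherits $C_2$-cofiniteness and rationality
from $V$. Miyamoto \cite{Miyamoto} and Carnahan--Miyamoto \cite{CM} treated
solvable groups, and McRae \cite{McRae} reduced the question of strong
rationality to that of $C_2$-cofiniteness.

One non-solvable case is needed in the classification at central charge $1$
\cite{Ginsparg,GR}: the orbifold $U=V_{L_2}^{A_5}$ of the $A_1$ lattice
algebra. Dong, Griess, and Ryba \cite{DGR} described its Virasoro primary
vectors by means of Klein's icosahedral invariants. The first one after the
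vacuum, denoted by $X$, has weight $36$. Xu \cite{Xu} proved that $U$ is
$C_2$-cofinite, and more precisely that $R(U)=U/C_2(U)$ has dimension at most
$58$ and that $a=[\omega]$ satisfies $a^{38}=0$. That proof rests on the
nonvanishing of a $2\times2$ determinant. The entries are obtained by deforming
the central charge, deriving a recurrence from a singular vector of level $13$,
resolving five resonances, and running the recurrence on a computer.

Since then, Riesen \cite{Riesen} has shown that $C_2$-cofiniteness of a simple
vertex operator algebra of CFT type passes to all finite-group orbifolds, and
Dong, Ren, and Wang \cite[Theorem~2.1]{DRW} have shortened the proof. This
theorem is far more general than the one considered here. It is qualitative,
however, and does not contain Xu's two numerical assertions. We prove these
assertions directly, without using any result of \cite{Xu,Riesen,DRW}.

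We keep the two-part plan of \cite{Xu}. The first part shows that $1$ and $[X]$
generate $R(U)$ over $\C[a]$; here this comes down to three elementary
residues. The second part shows that the vectors $L(-2)X_{-3}X$ and $X_{-5}X$
give independent relations in weight $76$, and this is where the proof is new.
We evaluate products of weight-$36$ primaries on a simple linear functional of
the Fock space. The value in weight $n$ is the residue of $\theta^n\Omega$,
where $\theta$ is a polynomial of degree one and $\Omega$ is an integral Laurent
series with poles of order at most $12$. As $17>12$, the Frobenius identity
relates weights $n$ and $n+17$ modulo $17$. Weights $74$ and $76$ are thereby
replaced by weights $6$ and $8$, where $SL_2$-symmetry leaves a single number to
be computed.

\begin{thm}\label{thm:main}
Let $L_2=\Z\alpha$, $(\alpha,\alpha)=2$. For every icosahedral subgroup
$A_5\le\Aut(V_{L_2})$, the algebra $U=V_{L_2}^{A_5}$ is $C_2$-cofinite. The class
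$a=[\omega]\in R(U)$ satisfies $a^{38}=0$, and $\dim_\C R(U)\le57$.
\end{thm}

\begin{cor}\label{cor:rational}
$V_{L_2}^{A_5}$ is strongly rational, that is, simple, self-contragredient, of
CFT type, rational, and $C_2$-cofinite.
\end{cor}

With $58$ in place of $57$, these are \cite[Theorem~1.1 and Corollary~1.2]{Xu}.
The reduction to two generators, the choice of the two relations, and the idea
of a symbol that retains only $L(-2)$ are due to Xu. Our functional is dual to a
Heisenberg coherent state, the usual free-field model of an irregular Virasoro
vector \cite[Section~2.1.1]{GT}, and our residues are screening integrals of the
kind introduced in \cite{DF}. What we add is the use of these formulas, reduced
modulo a prime, to prove independence. No fusion rules, singular-vector
formulas, deformations, or machine calculations are needed.

Section~\ref{sec:prelim} states the classical facts that we use.
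Section~\ref{sec:reduction} gives the reduction to two generators.
Section~\ref{sec:symbol} proves the congruence, and
Section~\ref{sec:completion} applies it to the icosahedral form.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zhu's Poisson algebra}

Write $Y(p,z)=\sum_np_nz^{-n-1}$. For a vertex operator algebra $U$, let
$C_2(U)=\Span\{p_{-2}q\mid p,q\in U\}$. Then $R(U)=U/C_2(U)$ is a commutative
associative algebra under $[p][q]=[p_{-1}q]$, graded by conformal weight
\cite{Zhu}. In particular, $[L(-2)q]=a[q]$. The $L(-1)$-derivative property
gives $p_nq\in C_2(U)$ for all $n\le-2$. Since also $L(-1)q=q_{-2}\mathbf1$,
\begin{equation}\label{eq:N}
N:=\sum_{n\ge1,\ n\ne2}L(-n)U\subset C_2(U).
\end{equation}

\subsection{The rank-one lattice VOA}

Let $V=V_{L_2}=\bigoplus_{k\in\Z}M(1)e^{k\alpha}$, where
$M(1)=\C[\alpha(-1),\alpha(-2),\dots]$. All inner products in $L_2$ are even,
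so we may use the trivial cocycle. The operator $H=\frac12\alpha(0)$ acts on
$M(1)e^{k\alpha}$ by $k$, which we call the \emph{charge}. The operators
$J^\pm=(e^{\pm\alpha})_0$ satisfy $[J^+,J^-]=2H$ and generate an action of
$SL_2(\C)$ whose image is $\Aut(V)\cong PSL_2(\C)$. As a module for $SL_2(\C)$
and the Virasoro algebra,
\begin{equation}\label{eq:V}
V=\bigoplus_{m\ge0}E_m\otimes L(1,m^2),
\end{equation}
where $E_m$, the space of primary vectors of weight $m^2$, is irreducible of
dimension $2m+1$ and contains $e^{\pm m\alpha}$ \cite{DG,DGR}.

The construction of $V$ \cite[Chapter~8]{FLM} gives
\begin{multline}\label{eq:product}
Y(e^{m_1\alpha},z_1)\cdots Y(e^{m_r\alpha},z_r)\mathbf1\\
=\prod_{i<l}(z_i-z_l)^{2m_im_l}\,
\exp\Bigl(\sum_{n\ge1}\frac{\alpha(-n)}{n}\sum_im_iz_i^n\Bigr)
e^{(m_1+\dots+m_r)\alpha}.
\end{multline}
We read this formula one conformal weight at a time. Each component is then a
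rational function, independent of the order of the fields, and we say that
$e^{m_i\alpha}$ is \emph{placed at} $z_i$. The commutator formula
$Y(p_0q,z)=[p_0,Y(q,z)]$ becomes the following \emph{residue rule}: to apply
$J^\pm$ to the vector placed at $z_i$, place an additional $e^{\pm\alpha}$ at a
point $\zeta$ and take the residue at $\zeta=z_i$.

Below, $\Res$ denotes the residue at $0$ in all the variables $x_i,y_i$ that
occur, and $\Delta(x)=\prod_{i<l}(x_i-x_l)$.

\subsection{The binary icosahedral group}

Identify $E_m$ with the binary forms of degree $2m$ in $u,v$, so that
$u^{m+k}v^{m-k}$ has charge $k$. The Clebsch--Gordan rule reads
$E_s\otimes E_t\cong\bigoplus_{r=|s-t|}^{s+t}E_r$. The transvectant
\[
(p,q)_j=\sum_{i=0}^j(-1)^i\binom ji
(\partial_u^{j-i}\partial_v^ip)(\partial_u^i\partial_v^{j-i}q)
\]
is an equivariant map $E_s\otimes E_t\to E_{s+t-j}$.

All icosahedral subgroups of $PSL_2(\C)$ are conjugate. By Klein's theorem
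\cite[Part~I, Chapter~II]{Klein}, we may therefore assume that the ring of
$A_5$-invariant forms is generated by
\begin{equation}\label{eq:Klein}
X=u^{11}v+11u^6v^6-uv^{11},\qquad X'=(X,X)_2,\qquad X''=(X,X')_1,
\end{equation}
which lie in $E_6$, $E_{10}$, and $E_{15}$. From now on $U=V^{A_5}$ and
$P_m=E_m^{A_5}$, so that $U=\bigoplus_mP_m\otimes L(1,m^2)$. For $m<10$, the only
nonzero $P_m$ are $P_0=\C\mathbf1$ and $P_6=\C X$. The PBW theorem, with $L(-2)$
ordered to the right, gives
\begin{equation}\label{eq:PBW}
P_m\otimes L(1,m^2)\subset N+\sum_{i\ge0}L(-2)^iP_m.
\end{equation}

\section{Lowest-mode nonvanishing and reduction to two generators}
\label{sec:reduction}

Let $\pi_r:V_{r^2}\to E_r$ be the projection defined by \eqref{eq:V}.

\begin{lem}[Lowest modes]\label{lem:lowest}
Let $s,t\ge2$ and $j\in\{0,1,2\}$, and put $r=s+t-j$ and $n=s^2+t^2-r^2-1$.
There is a constant $c$ such that $(p,q)_j=c\,\pi_r(p_nq)$ for all $p\in E_s$
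and $q\in E_t$.
\end{lem}

\begin{proof}
The map $p\otimes q\mapsto\pi_r(p_nq)$ is equivariant, so by the
Clebsch--Gordan rule it suffices to show that it is nonzero. Take
$p=e^{s\alpha}$ and $q=(J^-)^je^{t\alpha}$. Then $p_nq$ has charge $r$ and weight
$r^2$, so $p_nq=\kappa_je^{r\alpha}\in E_r$ for some scalar $\kappa_j$. Placing
$e^{s\alpha}$ at $1$, $e^{t\alpha}$ at $0$, and $e^{-\alpha}$ at $x_1,\dots,x_j$
gives
\[
\kappa_j=\Res\,\Delta(x)^2\prod_{i=1}^jx_i^{-2t}(1-x_i)^{-2s}.
\]
Write $(1-x)^{-2s}=\sum_ib_ix^i$. Then
\[
\kappa_0=1,\qquad \kappa_1=b_{2t-1},\qquad
\kappa_2=2(b_{2t-1}b_{2t-3}-b_{2t-2}^2).
\]
None of these vanishes, because the $b_i$ are positive and the ratios
$b_{i+1}/b_i=(2s+i)/(i+1)$ strictly decrease.
\end{proof}

The next statement is \cite[Theorem~6.4]{Xu}.

\begin{prop}\label{prop:two}
$R(U)=\C[a]\cdot1+\C[a]\cdot[X]$.
\end{prop}

\begin{proof}
Let $\mathcal M$ denote the right-hand side. By \eqref{eq:N} and \eqref{eq:PBW},
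if $[P_r]\subset\mathcal M$, then all of $P_r\otimes L(1,r^2)$ maps into
$\mathcal M$. We prove $[P_r]\subset\mathcal M$ by induction on $r$, the cases
$r<10$ being clear.

For $r\ge10$, Klein's theorem shows that $P_r$ is spanned by transvectants
$(p,q)_j$ of invariant forms, of three kinds: $(X,X)_2$, $(X,X')_1$, and products
$(p,q)_0$ with $p\in P_s$, $q\in P_t$, and $s,t\ge6$. The index $n$ of
Lemma~\ref{lem:lowest} is $-29$, $-90$, and $-2st-1$, respectively. Hence
$[p_nq]=0$ in each case. By that lemma, $(p,q)_j-c\,p_nq$ lies in
$\bigoplus_{m<r}P_m\otimes L(1,m^2)$, which maps into $\mathcal M$ by induction.
Thus $[(p,q)_j]\in\mathcal M$.
\end{proof}

\section{The free-field symbol and a congruence modulo
\texorpdfstring{$17$}{17}}\label{sec:symbol}

\subsection{The symbol}

Define a linear functional $\varphi:V\to\C$ as follows. It vanishes in nonzero
charge, and on the polynomial ring $M(1)$ it is evaluation at $\alpha(-1)=1$ and
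$\alpha(-2)=\alpha(-3)=\dots=0$. Thus $\varphi\circ\alpha(-1)=\varphi$, while
$\varphi\circ\alpha(i)=0$ for $i=0$ and for $i\le-2$. For $n\ge1$ we have
$L(-n)=\frac14\sum_{i+l=-n}\alpha(i)\alpha(l)$, and the two factors in each term
commute. Therefore
\begin{equation}\label{eq:phi}
\varphi\circ L(-n)=\tfrac14\delta_{n,2}\,\varphi\qquad(n\ge1).
\end{equation}

For $p,q\in E_6$, the vector $p_{71-n}q$ has weight $n$. Define bilinear forms
on $E_6$ by
\[
B_n(p,q)=n!\,\varphi(p_{71-n}q)\qquad(n\ge0).
\]
The form $B_0$ is $SL_2(\C)$-invariant, since $V_0=\C\mathbf1$, and
$B_0(e^{6\alpha},e^{-6\alpha})=1$ by \eqref{eq:product}. It is therefore a
nonzero multiple of the classical symmetric pairing of binary forms. In the
basis $\xi_k=u^{6+k}v^{6-k}$, $-6\le k\le6$, this means
\begin{equation}\label{eq:B0}
B_0(\xi_k,\xi_{-k})=\beta\,(-1)^k\binom{12}{6-k}^{-1},\qquad\beta\ne0.
\end{equation}
Since $\varphi$ vanishes in nonzero charge, $B_n(\xi_k,\xi_l)=0$ unless $k+l=0$.
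Hence there are unique scalars $d_n(k)$ such that
\[
B_n(\xi_k,q)=d_n(k)\,B_0(\xi_k,q)\qquad(q\in E_6).
\]

\begin{lem}[Low weights]\label{lem:low}
For all $n$ we have $d_n(-k)=(-1)^nd_n(k)$. For $n\le8$, the function $d_n$ is a
polynomial in $k$ of degree at most $2$.
\end{lem}

\begin{proof}
Skew-symmetry, $Y(p,z)q=e^{zL(-1)}Y(q,-z)p$, together with \eqref{eq:phi} gives
$B_n(p,q)=(-1)^nB_n(q,p)$. This proves the first assertion.

Use $B_0$ to identify $(E_6\otimes E_6)^*$ with
$\End E_6\cong\bigoplus_{r=0}^{12}E_r$. Then $B_n$ becomes the diagonal operator
$d_n(H)$. Now $B_n$ factors through the equivariant map $E_6\otimes E_6\to V_n$,
$p\otimes q\mapsto p_{71-n}q$. For $n\le8$, only $E_0,E_1,E_2$ occur in $V_n$, by
\eqref{eq:V}. So $d_n(H)$ lies in the charge-zero part of
$E_0\oplus E_1\oplus E_2\subset\End E_6$, which has dimension $3$. This part
contains the independent operators $1,H,H^2$, since they lie in the images of
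$\C$, $\mathfrak{sl}_2$, and $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$. Hence they
span it.
\end{proof}

\subsection{The residue formula and the congruence}

Let $\Z_{(17)}$ be the ring of rational numbers with denominator prime to $17$.
All congruences below are modulo $17$.

\begin{lem}[Frobenius congruence]\label{lem:frob}
Let $-6\le k\le6$, and put $j=6-k$ and $\nu_j=\prod_{i=1}^ji(13-i)$. Then
\begin{equation}\label{eq:residue}
\nu_j\,d_n(k)=\Res\,\theta^n\,\Omega,
\end{equation}
where $\theta=k+\sum_{i=1}^j(x_i+y_i)$ and
\[
\Omega=\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,l=1}^j(1-x_i-y_l)^2}
\prod_{i=1}^j(x_i^{-1}-1)^{12}(y_i^{-1}-1)^{12}.
\]
In particular, $d_n(6)=6^n$. Moreover, $d_n(k)\in\Z_{(17)}$ and
\begin{equation}\label{eq:frob}
d_{n+17}(k)\equiv k\,d_n(k).
\end{equation}
\end{lem}

\begin{proof}
The vectors $p=(J^-)^je^{6\alpha}$ and $q=(J^+)^je^{-6\alpha}$ have charges $k$
and $-k$. Since $(J^-)^j(J^+)^je^{-6\alpha}=\nu_je^{-6\alpha}$, invariance gives
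$B_0(p,q)=(-1)^j\nu_j$.

When $\sum_im_i=0$, applying $n!\,\varphi$ to the weight-$n$ component of
\eqref{eq:product} gives
\[
\Bigl(\sum_im_iz_i\Bigr)^n\prod_{i<l}(z_i-z_l)^{2m_im_l}.
\]
Place $e^{6\alpha}$ at $1$, $e^{-6\alpha}$ at $0$, $e^{\alpha}$ at
$x_1,\dots,x_j$, and $e^{-\alpha}$ at $1-y_1,\dots,1-y_j$. The last expression
becomes $\theta^n\Omega$. The residue rule now gives
$B_n(p,q)=(-1)^j\Res\theta^n\Omega$, where the sign comes from the $j$
substitutions $\zeta=1-y_i$. This proves \eqref{eq:residue}.

The Laurent expansion of $\Omega$ at the origin has integer coefficients and a
pole of order at most $12$ in each variable. As $17\nmid\nu_j$, we get
$d_n(k)\in\Z_{(17)}$. Finally,
\[
\theta^{17}\equiv k+\sum_i(x_i^{17}+y_i^{17}).
\]
Multiplying $\theta^n\Omega$ by $x_i^{17}$ or $y_i^{17}$ removes the pole in that
variable, so these terms have residue zero. This proves \eqref{eq:frob}.
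\end{proof}

\section{Evaluation modulo \texorpdfstring{$17$}{17} and completion of the proof}
\label{sec:completion}

\subsection{The weight-\texorpdfstring{$74$}{74} and
weight-\texorpdfstring{$76$}{76} symbols}

\begin{prop}\label{prop:span}
The reductions of $d_{74}$ and $d_{76}$ modulo $17$ span the same space of
functions $\{-6,\dots,6\}\to\F_{17}$ as $k^4$ and $k^6$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1: reduction to one number.}
By \eqref{eq:frob}, $d_{74}\equiv k^4d_6$ and $d_{76}\equiv k^4d_8$. By
Lemma~\ref{lem:low}, $d_6$ and $d_8$ are linear combinations of $1$ and $k^2$.
Evaluation at $k=0,1$ shows that the coefficients lie in $\Z_{(17)}$. It remains
to see that $d_6$ and $d_8$ are independent modulo $17$. Since
$d_6(6)=6^6\not\equiv0$ and $d_8(6)=36\,d_6(6)$, it suffices to prove
\begin{equation}\label{eq:goal}
d_8(5)-36\,d_6(5)\not\equiv0.
\end{equation}

\noindent\textbf{Step 2: clearing the denominator.}
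By Lemma~\ref{lem:low}, $d_5$ and $d_7$ are multiples of $k$, and evaluation at
$k=6$ gives $d_7=36\,d_5$. Hence
\[
d_8-36\,d_6=d_8-6\,d_7-36\,d_6+216\,d_5 .
\]
Apply \eqref{eq:residue} with $k=5$. Here $\nu_1=12$ and $\theta=5+x+y$, and the
denominator $(1-x-y)^2$ of $\Omega$ equals $(\theta-6)^2$. Since
\[
\theta^8-6\theta^7-36\theta^6+216\theta^5=\theta^5(\theta+6)(\theta-6)^2,
\]
we obtain
\begin{equation}\label{eq:number}
12\bigl(d_8(5)-36\,d_6(5)\bigr)
=\Res\,\theta^5(\theta+6)(x^{-1}-1)^{12}(y^{-1}-1)^{12}.
\end{equation}

\noindent\textbf{Step 3: evaluation.}
Write $(5+\sigma)^5(11+\sigma)=\sum_{n=0}^6\gamma_n\sigma^n$, and put
\[
\ell_n=\Res\,x^n(x^{-1}-1)^{12}=(-1)^{n+1}\binom{12}{n+1},\qquad
\mu_n=\sum_{i=0}^n\binom ni\ell_i\ell_{n-i}.
\]
Taking $\sigma=x+y$ shows that \eqref{eq:number} equals $\sum_n\gamma_n\mu_n$.
Modulo $17$ the values are
\[
\begin{array}{c|rrrrrrr}
n        &0& 1& 2&3& 4& 5& 6\\ \hline
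\ell_n   &5&-2& 1&2& 7& 6& 7\\
\mu_n    &8&-3& 1&8&-7&-6&-5\\
\gamma_n &1&-2&-6&5&-2& 2& 1
\end{array}
\]
Thus $\sum_n\gamma_n\mu_n\equiv8+6-6+40+14-12-5=45\not\equiv0$, which proves
\eqref{eq:goal}.
\end{proof}

\subsection{Independence of the two relations}

Let $g_\lambda\in SL_2(\C)$ be the unipotent element that acts on forms by
$u\mapsto u$, $v\mapsto v+\lambda u$. Define
\[
\Phi:U\longrightarrow\C[\lambda],\qquad \Phi(w)=\varphi(g_\lambda w).
\]
Since $g_\lambda$ commutes with the Virasoro operators, \eqref{eq:phi} gives
\begin{equation}\label{eq:Phi}
\Phi(N)=0,\qquad \Phi(L(-2)w)=\tfrac14\Phi(w).
\end{equation}

\begin{prop}\label{prop:independent}
The polynomials $\Phi(X_{-3}X)$ and $\Phi(X_{-5}X)$ are linearly independent
over $\C$.
\end{prop}

\begin{proof}
Let $n\in\{74,76\}$. Since $g_\lambda$ is an automorphism, \eqref{eq:B0} gives
\begin{equation}\label{eq:sum}
\frac{n!}{\beta}\,\Phi(X_{71-n}X)
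=\frac{B_n(g_\lambda X,g_\lambda X)}{\beta}
=\sum_{j=0}^{12}(-1)^j\binom{12}{j}^{-1}c_jc_{12-j}\,d_n(6-j),
\end{equation}
where $c_j$ is the coefficient of $u^{12-j}v^j$ in $g_\lambda X$. By
\eqref{eq:Klein},
\[
c_j=\binom1j\lambda^{1-j}+11\binom6j\lambda^{6-j}-\binom{11}j\lambda^{11-j}.
\]
Recall that $d_n$ is even. The constant term of \eqref{eq:sum} comes from
$j=1,6,11$ and equals $\rho_0(d_n)$, where
\[
\rho_0(d)=\tfrac16\,d(5)+\tfrac{11}{84}\,d(0).
\]
The coefficient of $\lambda^5$ comes from pairing the second term of $c_j$ with
the third term of $c_{12-j}$, or conversely. Using
$\binom{11}{12-j}/\binom{12}{j}=j/12$, we find that it equals $\rho_5(d_n)$,
where
\[
\rho_5(d)=-22\sum_{j=1}^6(-1)^j\binom6j\frac j{12}\,d(6-j)
=11\sum_{k=0}^5(-1)^{5-k}\binom5kd(k).
\]
The last sum is the fifth finite difference of $d$ at $0$. Consequently
\[
\rho_0(k^4)=5^4/6,\qquad \rho_5(k^4)=0,\qquad \rho_5(k^6)=11\cdot1800,
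\]
and the matrix of $\rho_0,\rho_5$ on $k^4,k^6$ is invertible modulo $17$. Both
functionals have coefficients in $\Z_{(17)}$. By Proposition~\ref{prop:span},
their matrix on $d_{74},d_{76}$ is also invertible modulo $17$, so its
determinant is a nonzero rational number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only $P_0$ and $P_6$ contribute to $U$ below weight $100$. By \eqref{eq:PBW}, the
spaces $(U/N)_{74}$ and $(U/N)_{76}$ therefore have dimension at most $2$.

The vectors $L(-2)X_{-3}X$ and $X_{-5}X$ have weight $76$ and lie in $C_2(U)$.
They are independent modulo $N$ by \eqref{eq:Phi} and
Proposition~\ref{prop:independent}, so they span $(U/N)_{76}$. As
$N\subset C_2(U)$, it follows that $R(U)_{76}=0$. In particular,
\[
a^{38}=0,\qquad a^{20}[X]=0.
\]
By Proposition~\ref{prop:two}, $R(U)$ is spanned by the $58$ elements
$1,a,\dots,a^{37}$ and $[X],a[X],\dots,a^{19}[X]$. Finally, $X_{-3}X$ lies in
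$C_2(U)$ but not in $N$, so $\dim R(U)_{74}\le1$. Thus $a^{37}$ and $a^{19}[X]$
are dependent, and $\dim R(U)\le57$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
By \cite[Corollary~4.23]{McRae}, a $C_2$-cofinite fixed-point algebra of a
strongly rational vertex operator algebra under a finite group is strongly
rational. The lattice algebra $V_{L_2}$ is strongly rational \cite{DLM1,DLM2},
so the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The following check is not part of the proof. Formula \eqref{eq:residue} and
Lemma~\ref{lem:low} give $d_6\equiv3+11k^2$ and $d_8\equiv9+12k^2$. Projecting
$k^4d_6$ and $k^4d_8$ to the components $E_0$ and $E_6$ of $\End E_6$ predicts
$u_{38}/u_{37}\equiv10$ and $v_{20}/v_{19}\equiv12$ for the four entries of Xu's
determinant. The fractions printed in \cite[Section~10.1]{Xu} satisfy both
congruences.
\end{rmk}

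\end{document}
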